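# Short saddle connections: exact asymptotics and a uniform power saving for $SL(2,\mathbb R)$-invariant measures

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal H$ be a stratum of unit-area translation surfaces and let $G=SL(2,\mathbb R)$. An *invariant measure* is a $G$-invariant Borel probability measure on $\mathcal H$. Write $\operatorname{sys}(X)$ for the length of a shortest saddle connection of $X$. Let $\mathcal H_{(2)}(\rho)$ be the set of surfaces with two non-parallel saddle connections of length at most $\rho$.

### Known results

Avila, Matheus and Yoccoz [AMY] proved that every invariant measure satisfies
$$m(\mathcal H_{(2)}(\rho))=o(\rho^2),\qquad m\{\operatorname{sys}\le\rho\}=(c(m)+o(1))\rho^2 .$$

More is known for ergodic $m$. By Eskin–Mirzakhani [EM], $m$ is then the affine measure of an affine invariant submanifold $\mathcal M$. In period coordinates, the cone over $\mathcal M$ is modelled on $W\otimes\mathbb C$, where $W$ is a real subspace of relative cohomology. Put $d=\dim W$. We have $d\ge 2$, with equality exactly when $\mathcal M$ is a closed orbit. Saddle connections are *independent* if they define linearly independent forms on $W$.

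Extending work of Masur–Smillie [MS] on strata and of Nguyen [N] in rank one, Dozier [D, Theorem 1.3] proved
$$m\{X:\ X\text{ has independent saddle connections }s_1,\dots,s_k\text{ with }|s_i|\le\varepsilon_i\}\le C_{\mathcal M}\,\varepsilon_1^2\cdots\varepsilon_k^2. \tag{1}$$
In particular $m(\mathcal H_{(2)}(\rho))\le C_{\mathcal M}\rho^4$. He also gave a matching lower bound for (1) in the example $\mathcal M=\mathcal H(1^{2k})$.

To my knowledge these are the best general results. The bound (1) is not an asymptotic formula. Its constant depends on $\mathcal M$, so it gives no rate for the full class of measures treated in [AMY].

### New results

Let $\mathcal M_k(\rho)$ be the set of surfaces in $\mathcal M$ with $k$ independent saddle connections of length at most $\rho$.

**Theorem A (exact asymptotics).** *Let $m$ be ergodic and $k\ge2$. The limit*
$$c_k(\mathcal M)=\lim_{\rho\to0}\rho^{-2k}\,m(\mathcal M_k(\rho))$$
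*exists and is finite. It is positive if and only if $k\le d-1$. In particular*
$$m(\mathcal H_{(2)}(\rho))=c_2(\mathcal M)\rho^4+o(\rho^4),$$
*and $c_2(\mathcal M)>0$ unless $\mathcal M$ is a closed orbit.*

**Theorem B (uniform power saving).** *There are $C,\delta>0$, depending only on $\mathcal H$, such that for every invariant measure $m$, ergodic or not, and every $0<\rho\le1$,*
$$m(\mathcal H_{(2)}(\rho))\le C\rho^{2+\delta},\qquad \bigl|m\{\operatorname{sys}\le\rho\}-c(m)\rho^2\bigr|\le C\rho^{2+\delta}.$$

Theorem B follows from a general Diophantine property of invariant measures. Neither result uses the measure classification of [EM].

**Theorem C (uniform non-concentration).** *Let $B\subset\mathcal H$ be a compact subset of a period chart defined by an integral basis, and let $D\geq1$. There are $C,\delta_0>0$ such that*
$$m\{X\in B:\ 0<|P(X)|\le t\}\le C\,h\,t^{\delta_0}$$
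*for every invariant measure $m$, all $t>0$ and $h\ge1$, and every homogeneous polynomial $P$ of degree at most $D$ in the real period coordinates with integer coefficients bounded by $h$.*

The exponent in Theorem B cannot be Dozier's exponent $4$.

**Theorem D.** *In every genus $\mathsf g\ge2$ there are a stratum without marked points and $c>0$ such that, for all small $\rho$,*
$$\sup_{m\text{ ergodic}}m(\mathcal H_{(2)}(\rho))\ge c\rho^3 .$$
*This stratum also carries a single invariant measure with $m(\mathcal H_{(2)}(\rho))\ge c\rho^3/\log^2\rho$ for all small $\rho$.*

So in each genus at least two, the optimal uniform exponent lies in $(2,3]$. I do not determine it, and the proof gives no explicit $\delta$.

## 2. Conventions and quoted results

We replace $\mathcal H$ by a finite manifold cover, which does not affect the statements. Marked points are allowed, as in [AMY]. (To use the results below only without marked points, first pull back by a fixed Galois cover ramified over all zeros and marked points.) Saddle connections are oriented.

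Let $H=H^1(S,\Sigma;\mathbb R)\cong\mathbb R^n$, and let $\langle\cdot,\cdot\rangle$ be the intersection pairing of the absolute parts. A surface has periods $(x,y)\in H^2$ with $\langle x,y\rangle=1$. A saddle connection $v$ has holonomy $(x(v),y(v))$, and $v\wedge w=x(v)y(w)-x(w)y(v)$ is $G$-invariant. Let $r_\theta$ be the rotation by $\theta$, and put
$$g_s=\operatorname{diag}(e^s,e^{-s}),\qquad a_\varepsilon=\operatorname{diag}(\varepsilon,\varepsilon^{-1}),\qquad u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.$$

The Avila–Gouëzel–Yoccoz norm on $H$ is $\|b\|_X=\sup_v|b(v)|/|v|$, where $v$ runs over saddle connections. It is continuous in $X$ and satisfies $\|b\|_{gX}\le\|g\|\,\|b\|_X$. The sets $\{\operatorname{sys}\ge\varepsilon\}$ are compact. On a compact set, the number of saddle connections of bounded length is bounded.

Besides (1), and the facts about Teichmüller curves recalled in §7, we use the following.

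**(F1)** [MW, Theorem 6.3]. For every $\eta>0$ there is a compact $K\subset\mathcal H$ with this property. If every saddle connection has length at least $1/3$ somewhere on the segment $\{u_sY:0\le s\le T\}$, then the segment spends time at least $(1-\eta)T$ in $K$.

**(F2)** [EM]. If $m$ is ergodic, its support $\mathcal M$ is properly immersed and its self-intersection locus is null. Locally, the cone over $\mathcal M$ is a finite union of sheets $W\oplus W$, on each of which $m$ is induced by a Lebesgue measure. We regard each point of $\mathcal M$ as equipped with a sheet.

**(F3)** [SW]. Every horocycle orbit closure contains a horizontally periodic surface.

**(F4)** (Eskin–Masur, Athreya; see [EMM, Proposition 2.13] with the empty submanifold.) There is a rotation-invariant function $\alpha:\mathcal H\to[1,\infty)$, bounded on compact sets and with relatively compact sublevel sets, such that $\alpha(gX)\le C\alpha(X)$ for $g$ in any fixed bounded set. There is also $b_0$ such that for every $c>0$, all sufficiently large $\tau$ and all $X$,
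$$\frac1{2\pi}\int_0^{2\pi}\alpha(g_\tau r_\theta X)\,d\theta\le c\,\alpha(X)+b_0 .$$

**(F5)** (Forni; in this form [AG, Proposition 4.3].) For every compact $K$ there is $T>0$ with this property. If $X,g_sX\in K$ and the geodesic between them spends time at least $T$ in $K$, then $e^{-s}\|b\|_{g_sX}\le\frac12\|b\|_X$ whenever $\langle x,b\rangle=\langle y,b\rangle=0$.

## 3. Moving the problem to a compact set

As in [AMY], we disintegrate $m$ along $G$-orbits. We then use the horocycle flow fixing a shortest saddle connection to move almost all the mass into a compact set.

Let $\widehat{\mathcal H}$ be the space of pairs $(X,v)$ with $v$ a saddle connection of $X$. It carries the $G$-invariant Radon measure $\hat m$ given by $\int f\,d\hat m=\int\sum_vf(X,v)\,dm$. Let $\mathcal S\subset\widehat{\mathcal H}$ be the set of pairs $(Y,v)$ where $v$ has holonomy $(1,0)$. Every point of $\widehat{\mathcal H}$ is uniquely $r_\theta a_\varepsilon(Y,v)$ with $(Y,v)\in\mathcal S$. In these coordinates
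$$d\hat m=\varepsilon\,d\varepsilon\,d\theta\,d\mu \tag{2}$$
for a $u_s$-invariant measure $\mu$ on $\mathcal S$.

Indeed, lift $\hat m$ to $G\times\mathcal S$ by integrating along the fibres $\{(gu_{-s},u_s(Y,v)):s\in\mathbb R\}$ of the action map. The lift is left-invariant, so it is Haar measure times some $\mu$. Unimodularity of $G$ makes $\mu$ invariant under $u_s$. Haar measure in the coordinates $r_\theta a_\varepsilon u_s$ is $\varepsilon\,d\varepsilon\,d\theta\,ds$, which gives (2).

For $(Y,v)\in\mathcal S$, put $\omega_\varepsilon(Y,v)=1/j$ if $a_\varepsilon Y$ has exactly $j$ shortest saddle connections and $v$ is one of them. Put $\omega_\varepsilon(Y,v)=0$ if $v$ is not shortest. For a rotation-invariant Borel set $E$, (2) gives
$$m(E)=2\pi\int_0^\infty\varepsilon\int_{\mathcal S}\omega_\varepsilon(Y,v)\,1_E(a_\varepsilon Y)\,d\mu\,d\varepsilon. \tag{3}$$
Here $\varepsilon$ is the value of the systole.

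**Lemma 1.** *Let $\eta$ and $K$ be as in (F1), and let $1_K\le\chi\le1$. If $f\ge0$ is a Borel function on $\mathcal S$ that vanishes wherever $\omega_\varepsilon$ does, then*
$$(1-\eta)\int f\,d\mu\le\int_0^1\!\!\int\chi(Y)\,f\bigl(u_{-\sigma/\varepsilon^2}(Y,v)\bigr)\,d\mu\,d\sigma\le\int f\,d\mu .$$

*Proof.* If $\omega_\varepsilon(Y,v)>0$, every holonomy vector $(p,q)$ of $Y$ satisfies $p^2+(q/\varepsilon^2)^2\ge1$. Hence $\max(|p|,|p+q/\varepsilon^2|)\ge1/3$. By (F1), $\int_0^1\chi(u_{\sigma/\varepsilon^2}Y)\,d\sigma\in[1-\eta,1]$. Multiply by $f$, integrate, and use the invariance of $\mu$. ∎

If $Y$ has periods $(x,y)$, the length of a saddle connection $w$ on $a_\varepsilon u_{-\sigma/\varepsilon^2}Y$ is
$$\varepsilon\sqrt{\bigl(x(w)-\sigma y(w)/\varepsilon^2\bigr)^2+\bigl(y(w)/\varepsilon^2\bigr)^2}. \tag{4}$$
Suppose $\varepsilon\le1$, $\sigma\in[0,1]$ and this length is at most $R\varepsilon$. Then, on $Y$,
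$$|w|\le3R,\qquad |v\wedge w|=|y(w)|\le R\varepsilon^2. \tag{5}$$

## 4. Proof of Theorem A

In this section $m$ is ergodic. Non-parallel saddle connections are independent. Independent ones are parallel only on the zero set of a nonzero homogeneous polynomial on $W^2$. So $\mathcal M_2(\rho)$ and $\mathcal H_{(2)}(\rho)$ agree up to a null set.

Every saddle connection is a nonzero form on $W$. By the exchange lemma, on a surface in $\mathcal M_k(\rho)$ every shortest saddle connection belongs to an independent $k$-tuple of saddle connections of length at most $\rho$.

For $R\ge1$ put
$$f_{\varepsilon,R}(Y,v)=\omega_\varepsilon(Y,v)\,1_{\mathcal M_k(R\varepsilon)}(a_\varepsilon Y),\qquad \Phi(\varepsilon,R)=\varepsilon^{-2(k-1)}\int f_{\varepsilon,R}\,d\mu .$$

### 4.1 Existence of the limit

**Lemma 2.** *The limit $\Phi(R)=\lim_{\varepsilon\to0}\Phi(\varepsilon,R)$ exists and is finite. It is zero if $k\ge d$.*

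*Proof.* Write $t=\varepsilon^2$. It suffices to prove the same assertions for
$$I_\chi(t)=t^{-(k-1)}\int_0^1\!\!\int\chi(Y)f_{\varepsilon,R}\bigl(u_{-\sigma/t}(Y,v)\bigr)\,d\mu\,d\sigma$$
for every continuous, compactly supported $\chi\geq 0$. Indeed, for suitable $\chi$, Lemma 1 then places both $\liminf\Phi(\varepsilon,R)$ and $\limsup\Phi(\varepsilon,R)$ between $\lim I_\chi$ and $(1-\eta)^{-1}\lim I_\chi$, and $\eta$ is arbitrary.

By a partition of unity, assume $\chi$ is supported in a small coordinate ball with centre $(x_0,y_0)$, on which a fixed triangulation persists and $\frac12<\langle x_0,y\rangle<2$. On this ball, a saddle connection of length at most $3R$ follows one of finitely many itineraries through the triangles. Develop an itinerary in the plane. It is realised by a saddle connection exactly when finitely many determinants of periods have prescribed signs, which is a semialgebraic condition.

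We treat separately each sheet $W$ and each itinerary for $v$. By (F2) and (2), $\mu$ is then the restriction, to the set where $v$ is realised, of a measure with smooth positive density on
$$\{(x,y)\in W^2:\ x(v)=1,\ y(v)=0,\ \langle x,y\rangle=1\}.$$
Put $\tilde y=y/\langle x_0,y\rangle$, so that $y=\tilde y/\langle x,\tilde y\rangle$. Then $p=(x,\tilde y)$ is a coordinate with values in the affine space
$$\mathbb A=\{(x,\tilde y)\in W^2:\ x(v)=1,\ \tilde y(v)=0,\ \langle x_0,\tilde y\rangle=1\}.$$
The contribution to $I_\chi(t)$ is
$$t^{-(k-1)}\int_0^1\!\!\int_{\mathbb A}\psi(p)\,\Theta(p,\sigma,t)\,dp\,d\sigma ,$$
where $\psi$ is continuous with compact support. The function $\Theta$ equals $f_{\varepsilon,R}(u_{-\sigma/t}(Y,v))$ if $Y$ is in the ball and $v$ is realised, and equals $0$ otherwise. By (4) and (5), $\Theta$ is semialgebraic and takes finitely many values.

If $\Theta\ne0$, there are itineraries $w_2,\dots,w_k$ in our finite list such that $v,w_2,\dots,w_k$ are independent and $|\tilde y(w_i)|\le2Rt$. Order these tuples, and split $\Theta$ into semialgebraic pieces according to the first tuple that works. We may then assume that $\Theta$ vanishes unless $\|\ell(p)\|_\infty\le2Rt$, where
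$$\ell=(\tilde y(w_2),\dots,\tilde y(w_k)):\mathbb A\to\mathbb R^{k-1}$$
is a fixed affine map.

If $\ell$ has no zero, its image is bounded away from $0$, and the contribution vanishes for small $t$.

If $\ell$ has a zero, then $v,w_2,\dots,w_k$ vanish at a vector where $\langle x_0,\cdot\rangle=1$. These $k+1$ forms are therefore independent on $W$. Hence $k\le d-1$ and $\ell$ is onto. Choose affine coordinates $p=(p',\ell)$ and substitute $\ell=t\zeta$. Up to a constant, the contribution becomes
$$\int_0^1\!\!\int\!\!\int_{\|\zeta\|_\infty\le2R}\psi(p',t\zeta)\,\Theta\bigl((p',t\zeta),\sigma,t\bigr)\,d\zeta\,dp'\,d\sigma .$$
For fixed $(p',\zeta,\sigma)$, the last factor is a semialgebraic function of $t$ with finitely many values, so it is constant for small $t>0$. Dominated convergence finishes the proof. ∎

Fix $0<r_0<1$. By (3),
$$\rho^{-2k}\,m\bigl(\mathcal M_k(\rho)\cap\{\operatorname{sys}\ge r_0\rho\}\bigr)=2\pi\int_{r_0}^1r^{2k-1}\,\Phi(r\rho,1/r)\,dr .$$
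The integrand is at most $\Phi(r\rho,1/r_0)$, which is bounded for small $\rho$ by Lemma 2. So we may pass to the limit under the integral. By (1) and the exchange lemma, the rest of $\mathcal M_k(\rho)$ has measure at most $C_{\mathcal M}r_0^2\rho^{2k}$. Letting $\rho\to0$ and then $r_0\to0$ gives
$$c_k(\mathcal M)=2\pi\int_0^1r^{2k-1}\Phi(1/r)\,dr. \tag{6}$$
This is finite by (1), and it is zero if $k\ge d$.

### 4.2 Positivity

The next lemma uses cylinder collapsing, a technique familiar from work of Mirzakhani and Wright.

**Lemma 3.** *Some surface in $\mathcal M$ has $d-1$ independent horizontal saddle connections.*

*Proof.* By (F3), choose a horizontally periodic $Y\in\mathcal M$ with as few horizontal cylinders $C_1,\dots,C_p$ as possible. Let $h_i$ be their heights and $\eta_i\in H$ the classes dual to their core curves. Relative homology is generated by the horizontal saddle connections and one saddle connection across each cylinder. So the $\eta_i$ form a basis of the classes vanishing on all horizontal saddle connections, and $y=\sum h_i\eta_i$. It suffices to show that $W\cap\operatorname{span}(\eta_i)=\mathbb Ry$.

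Suppose not. Take another element of this intersection and subtract a suitable multiple of $y$. After relabelling, we obtain $y'=\sum h_i'\eta_i\in W$ with all $h_i'\ge0$, $h_1'>0$ and $h_p'=0$. After applying some $u_s$, we may assume that $Y$ has no vertical saddle connection, so its vertical flow is minimal. For $0\le s<1$, stretch each $C_i$ vertically to height $(1-s)h_i+sh_i'$. The resulting surface $Y_s$ has periods $(x,(1-s)y+sy')$.

This path extends to $s=1$ within the unnormalised stratum. To see this, cut $Y$ along the middle core curve of $C_1$, and along every vertical separatrix up to its first meeting with that curve. By minimality, this cuts $Y$ into finitely many rectangles. The length of each separatrix segment is a nonnegative combination of the heights in which $h_1$ has coefficient $1/2$. Along the path the gluing pattern and horizontal lengths are fixed, and all these vertical lengths have positive limits. So the same gluing defines $Y_1$.

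The cone over $\mathcal M$ is closed and locally a finite union of linear subspaces. The path is linear and starts inside the sheet $W\oplus W$, so it stays in this cone. But the cylinders with $h_i'>0$ fill $Y_1$. Thus $Y_1$ is horizontally periodic with fewer than $p$ cylinders, a contradiction. ∎

Now let $k\le d-1$, and let $Y_0$ be given by Lemma 3. Let $e_1,\dots,e_N$ be its rightward horizontal saddle connections, and let $l$ be their least length.

There are $\beta>0$ and a neighbourhood of $Y_0$ in the unnormalised stratum on which every saddle connection with $|x(w)|\le3l/2$ and $|y(w)|\le\beta$ is one of the $\pm e_i$. Indeed, along surfaces tending to $Y_0$ with $\beta\to0$, such saddle connections subconverge to a chain of horizontal saddle connections of total length less than $2l$. Such a chain is a single $\pm e_i$.

Keeping $y$ fixed, perturb $x$ slightly in $W$ so that $x(e_i)\ne x(e_j)$ unless $e_i=e_j$ on $W$. Let $v$ be an $e_i$ with least $x(e_i)$. Near the perturbed surface in its sheet, $v$ still minimises $x(e_i)$ and $x(v)<3l/2$. Apply a positive diagonal matrix to make the area and $x(v)$ equal to $1$.

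We obtain a point of $\mathcal S$ at which all $y(e_i)$ vanish. It has a bounded neighbourhood $O$ in its sheet on which $\omega_\varepsilon\ge1/(2N)$ for all small $\varepsilon$.

Complete $v$ to an independent tuple $v,w_2,\dots,w_k$ chosen among the $e_i$. In the coordinates of Lemma 2, the subset of $O$ where all $|y(w_i)|\le\varepsilon^2$ has $\mu$-measure at least $c\,\varepsilon^{2(k-1)}$. On this subset $f_{\varepsilon,R}\ge1/(2N)$ once $R$ exceeds a fixed constant. Hence $\Phi(R)>0$ for all large $R$, and (6) is positive. This proves Theorem A. ∎

## 5. Proof of Theorem C

If the theorem failed, a substantial amount of mass would lie extremely close to, but not on, a variety of small height. We show that a minimal such variety is invariant and that its normal directions are hyperbolic. This is incompatible with recurrence.

The splitting of the tangent space in Step 5 adapts an idea from Avila and Gouëzel's proof that smooth invariant measures are affine [AG]. Related arithmetic arguments appear in the effective closing lemmas of [EMV] for homogeneous spaces and of [R, T] in genus two.

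### 5.1 Uniform hyperbolicity of returns

Identify points of $B$ with their coordinates $(x,y)\in\mathbb R^n\times\mathbb R^n$. Let $\pi_X$ be the orthogonal projection onto $\operatorname{span}(x,y)^\perp$. If $X,gX\in B$, parallel transport from $X$ to $gX$ is a matrix $\gamma\in GL_n(\mathbb Z)$. The coordinates of $gX$ are obtained by applying $g$ to the pair $(\gamma x,\gamma y)$.

**Lemma 4.** *There are $C_1\ge1$ and $\kappa\in(0,1)$ such that the following holds for every invariant $m$ and every $g\in G$. For all $X\in B\cap g^{-1}B$ we have $\|\gamma^{\pm1}\|\le C_1\|g\|$. Outside a set of measure at most $C_1\|g\|^{-\kappa}$, we also have*
$$\|\pi_{gX}\gamma\|\le C_1\|g\|^{1-\kappa},\qquad\|\pi_X\gamma^{-1}\|\le C_1\|g\|^{1-\kappa}.$$

*Proof.* The first bound follows from $\|b\|_{gX}\le\|g\|\|b\|_X$. For the others we need a large deviation estimate in the style of Athreya [A]. We include its proof to make the uniformity in $m$ explicit.

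For $\sigma\in[0,1]$ write $u_\sigma=\ell\, r_\theta$, with $\ell$ lower triangular and $|\tan\theta|=\sigma$. The matrices $g_\tau\ell g_{-\tau}$ are bounded for $\tau\geq0$. So (F4) also holds for the average over $g_\tau u_\sigma$, $\sigma\in[0,1]$, with a different $b_0$. If $N=e^{2\tau}$ is an integer, then $g_\tau u_{(i+\sigma)/N}=u_\sigma g_\tau u_{i/N}$. We can therefore fix a large $N$ and a constant $b_1$ with
$$\mathsf P\alpha(X):=\frac1N\sum_{i=0}^{N-1}\alpha(g_\tau u_{i/N}X)\le2^{-8}\alpha(X)+b_1 .$$
The function $\beta=\alpha+b_1$ satisfies $\mathsf P\beta\le2\beta$ everywhere, and $\mathsf P\beta\le2^{-7}\beta$ outside a compact set $K_0$.

Let $\sigma$ be uniform in $[0,1]$, with base-$N$ digits $i_1,i_2,\dots$. Put $X_0=X$ and $X_l=g_\tau u_{i_l/N}X_{l-1}$. Then $g_{l\tau}u_\sigma X\in u_{[0,1]}X_l$. If $J_l=\#\{0\le i<l:X_i\notin K_0\}$, then $2^{8J_l-l}\beta(X_l)$ is a supermartingale. Hence
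$$\operatorname{Prob}(J_l\ge l/4)\le2^{-l}\beta(X).$$

Put $K=SO(2)B$ and $K_1=K\cup g_{[0,\tau]}u_{[0,1]}K_0$. For $s\ge2\tau$, let $Z_s$ be the set of $X\in K$ such that $g_{[0,s]}X$ spends less than half its time in $K_1$. With $l=\lfloor s/\tau\rfloor$, the condition $u_\sigma X\in Z_s$ forces $J_l\ge l/4$. Thus
$$m(Z_s)=\int\operatorname{Prob}(u_\sigma X\in Z_s)\,dm(X)\le2^{-l}\sup_{u_{[-1,0]}K}\beta .$$

Let $X\in K\setminus Z_s$ and $\langle x,b\rangle=\langle y,b\rangle=0$. The quantity $e^{-s}\|b\|_{g_sX}$ is nonincreasing in $s$. Repeated use of (F5) for $K_1$ gives $\|b\|_{g_sX}\le e^s2^{-\lfloor s/(2T)\rfloor}\|b\|_X$. These vectors $b$ form a continuous invariant complement to $\operatorname{span}(x,y)$. Writing $g=r_\theta g_sr_{\theta'}$ proves the bound on $\pi_{gX}\gamma$. Applying it to $g^{-1}$ proves the other bound. ∎

### 5.2 The main argument

Suppose Theorem C is false. For each $j\ge 2$, take a counterexample $(m_j,P_j,h_j,t_j)$ with $C=j$ and $\delta_0=1/j$. Put $E_j^0=\{X\in B:0<|P_j(X)|\le t_j\}$. Since $1\ge m_j(E^0_j)>jh_jt_j^{1/j}$, we have
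$$t_j\to0,\qquad h_j\le t_j^{-1/j},\qquad m_j(E_j^0)\ge t_j^{1/j}. \tag{7}$$

We keep track of sizes with Robinson's valued field. Fix a nonprincipal ultrafilter on the indices. Sequences are identified, and relations between them are understood, modulo this ultrafilter. In the resulting ordered field of real sequences, put $t=(t_j)$ and
$$\mathcal O=\{a:|a|\le t^{-c}\text{ for every real }c>0\},\qquad\mathfrak o=\{a:|a|\le t^{c}\text{ for some real }c>0\}.$$
Then $\mathcal O$ is a convex local ring with maximal ideal $\mathfrak o$. The residue field $\mathbb F=\mathcal O/\mathfrak o$ is ordered, and its nonnegative elements have square roots. Euclidean norms and orthogonal projections therefore make sense over $\mathbb F$. Reduction $a\mapsto\bar a$ preserves weak inequalities.

Let $\mathcal Z$ be the ring of integer sequences in $\mathcal O$. Its nonzero elements have absolute value at least $1$, so they are units of $\mathcal O$. Hence its fraction field $\mathbb K$ is contained in $\mathcal O$. This is where integrality is used.

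Write $\mathbb K[x,y]$ for the polynomial ring in $2n$ variables. Its elements are sequences of rational polynomials. By (7), it contains $P=(P_j)$.

Call a sequence $E=(E_j)$ of Borel sets $E_j\subset E_j^0$ *wide* if $m(E):=(m_j(E_j))\notin\mathfrak o$. By (7), $E^0$ is wide. If each $E_j$ is divided into $N_j$ pieces with $(N_j)\in\mathcal Z$, the largest pieces of a wide set again form a wide set.

**Step 1: a prime ideal.** For wide $E$, let $I(E)$ be the ideal generated by the homogeneous $Q\in\mathbb K[x,y]$ with $\sup_E|Q|\in\mathfrak o$. Since $B$ is bounded, every element of $I(E)$ has this property. In particular $I(E)$ is proper. It contains $P$.

By Noetherianity, choose $E$ so that $\mathfrak p=I(E)$ is maximal among these ideals. Every wide subset of $E$ has the same ideal, so we may shrink $E$ freely.

If $Q\notin\mathfrak p$ is homogeneous, we can shrink $E$ so that
$$\inf_E|Q|\notin\mathfrak o. \tag{8}$$
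Indeed, let $\lambda_j$ be a median of $|Q_j|$ on $E_j$. Both $E\cap\{|Q|\le \lambda\}$ and $E\cap\{|Q|\ge \lambda\}$ are wide. The first shows that $\lambda\notin\mathfrak o$, and the second satisfies (8). Applying this to two polynomials in turn shows that $\mathfrak p$ is prime.

We also have the following property.

$(*)$ *If $A\in GL_{2n}(\mathbb K)$ maps a wide subset of $E$ into $E$, then $A$ preserves $\mathfrak p$.*

By maximality, $Q\mapsto Q\circ A$ maps each graded piece of $\mathfrak p$ into itself. It is onto because these pieces are finite-dimensional.

**Step 2: invariance.** Let $N=\lceil2/m(E)\rceil\in\mathcal Z$. For any sequence $g$ in $G$, the measures of $g^{-1}E,\dots,g^{-N}E$ sum to at least $2$. So the measures of their pairwise intersections sum to at least $1$. Hence
$$m(E\cap g^{-i}E)\ge N^{-2}\quad\text{for some }i\in\mathcal Z\text{ with }1\le i<N. \tag{9}$$

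Fix an integer $M$ such that $u_sB$ stays in the chart for $|s|\le1/M$. Apply (9) to $g=u_{1/(MN)}$. By $(*)$, the map $(x,y)\mapsto(x+sy,y)$ preserves $\mathfrak p$ for some nonzero $s\in\mathbb K$. It then does so for all integer multiples of $s$. The condition is polynomial in $s$, so it holds for all $s\in\mathbb K$.

The same argument applies to lower triangular unipotents. Thus $SL_2(\mathbb K)$ preserves $\mathfrak p$. Since $\mathfrak p$ is homogeneous, it is also stable under the derivations given by $\mathfrak{gl}_2$.

**Step 3: tangent spaces and a normal vector.** Let $r\ge1$ be the height of $\mathfrak p$. The local ring $\mathbb K[x,y]_{\mathfrak p}$ is regular, so its maximal ideal is generated by $r$ homogeneous elements $F_1,\dots,F_r$ of $\mathfrak p$. There is then a homogeneous $Q_0\notin\mathfrak p$ with
$$Q_0\,\mathfrak p\subset(F_1,\dots,F_r). \tag{10}$$
Since the characteristic is zero, the Jacobian $DF$ has rank $r$ modulo $\mathfrak p$.

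For nonzero $\xi\in\mathbb K^2$, put $\partial_\xi=\xi_1\partial_x+\xi_2\partial_y$. By (10), the rank of the $r\times n$ matrix $\partial_\xi F$ modulo $\mathfrak p$ equals the rank of the family $\{\partial_\xi Q:Q\in\mathfrak p\}$. By $SL_2(\mathbb K)$-invariance it does not depend on $\xi$. Call it $q$.

Shrink $E$ so that (8) holds for $Q_0$, for an $r\times r$ minor of $DF$, and for a $q\times q$ minor of $\partial_\xi F$ for each of $\xi=(1,0),(0,1),(1,1)$.

A *point* of $E$ is a sequence $z=(z_j)$ with $z_j\in E_j$. Its reduction $\bar z=(\bar x,\bar y)\in\mathbb F^{2n}$ is a zero of $\mathfrak p$. Put $\Pi_z=\operatorname{span}(\bar x,\bar y)$, which is a plane because $\langle\bar x,\bar y\rangle=1$. Put
$$T_z=\ker DF(\bar z)=\bigcap_{Q\in\mathfrak p}\ker DQ(\bar z).$$
Then $\dim T_z=2n-r$, and $T_z\supset\Pi_z\oplus\Pi_z$ by Step 2. The three spaces
$$U_1=\{a:(a,0)\in T_z\},\quad U_2=\{a:(0,a)\in T_z\},\quad U_3=\{a:(a,a)\in T_z\}$$
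all have dimension $n-q$.

There is $\Lambda\in\mathcal O$ with $\Lambda\geq1$, independent of $z$, such that
$$(a,b)\in T_z,\ a\perp U_1\quad\Longrightarrow\quad|a|\le\bar\Lambda|b|. \tag{11}$$
Indeed, such an $a$ is the shortest solution of $\partial_xF(\bar z)a=-\partial_yF(\bar z)b$. Cramer's rule with the chosen $q\times q$ minor gives a solution obeying this bound.

Since $P$ and $Q_0$ vanish nowhere on $E$, (10) shows that $F(z)\ne0$ before reduction. Define
$$\nu(z)=DF^{\mathsf T}\bigl(DF\,DF^{\mathsf T}\bigr)^{-1}\frac{F}{|F|}\Big|_{z}.$$
The Cauchy–Binet formula and (8) give $\nu(z)\in\mathcal O^{2n}$. Its reduction is orthogonal to $T_z$. It is nonzero because $DF(\bar z)\bar\nu(z)$ is a unit vector.

For $Q\in\mathfrak p$, write $Q_0Q=\sum G_iF_i$. Evaluating at $z$ and differentiating at $\bar z$ gives
$$\frac{Q(z)}{|F(z)|}\in\mathcal O,\qquad\overline{Q(z)/|F(z)|}=DQ(\bar z)\,\bar\nu(z). \tag{12}$$

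Write $\nu=(\nu_1,\nu_2)$. After shrinking $E$, either $|\nu_1|\le|\nu_2|$ throughout $E$ or the reverse inequality holds throughout $E$. Assume the former. In the other case, exchange the roles of $x$ and $y$ in (11) and below, and use the transpose of $u_L$.

**Step 4: a long return.** Define $N$ as in Step 2 for the present $E$. Choose a positive $L_0\in\mathcal Z$ with $L_0^\kappa\ge2C_1N^2+8C_1\Lambda$. By (9) there is $L\in\mathcal Z$ with $L\ge L_0$ and $m(E\cap u_{-L}E)\ge N^{-2}$. Note that $L\le\|u_L\|\le2L$.

Remove the exceptional set of Lemma 4, which has measure at most $N^{-2}/2$. On the remainder, the integer matrix $\gamma$ takes at most $(5C_1L)^{n^2}$ values. So it is constant on a wide subset, with value $\gamma\in GL_n(\mathcal Z)$. The linear map
$$A(a,b)=(\gamma(a+Lb),\gamma b)$$
sends this subset into $E$. By $(*)$, it preserves $\mathfrak p$.

Fix a point $z$ of this subset and put $z'=Az$. From now on we also write $A,\gamma,L,\Lambda$ for their reductions. Then $AT_z=T_{z'}$ and $\gamma\Pi_z=\Pi_{z'}$. Consider the cone $\mathcal C=\{(a,b):|a|\le\Lambda|b|\}\subset\mathbb F^{2n}$.

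*Claim.* Let $V\supset\Pi_z$ be a subspace of $\mathbb F^n$ and let $V'=\gamma V$. Suppose $w\in(V^\perp)^2\cap\mathcal C$, and suppose the orthogonal projection $w'$ of $Aw$ to $(V'^\perp)^2$ lies in $\mathcal C$. Then $w=0$.

To prove this, let $p,p'$ be the orthogonal projections onto $V^\perp,V'^\perp$. Lemma 4 and the choice of $L_0$ show that $p'\gamma$ and $p\gamma^{-1}$ multiply lengths by at most $L/(4\Lambda)$. Also $\Lambda\le L/4$. Write $w=(a,b)$ and $w'=(a',b')$. Then
$$Lb'=a'-p'\gamma a,\qquad Lb=p\gamma^{-1}a'-a .$$
These identities bound each of $|b'|$ and $|b|$ by $\frac14(|b|+|b'|)$. So $b=0$, and then $a=0$. This proves the Claim.

**Step 5: the tangent space splits.** The space $T^0_z=T_z\cap(\Pi_z^\perp)^2$ has dimension $2n-r-4$. Its subspace $S_z=\{(a,b)\in T_z^0:a\perp U_1\}$ has dimension
$$(2n-r-4)-(n-q-2)=n-r+q-2,$$
and lies in $\mathcal C$ by (11). The same holds at $z'$.

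The map $A$ followed by projection to $(\Pi_{z'}^\perp)^2$ is an isomorphism $T^0_z\to T^0_{z'}$. By the Claim with $V=\Pi_z$, the image of $S_z$ meets $S_{z'}$ only in $0$. Therefore $2(n-r+q-2)\le2n-r-4$, that is, $2q\le r$.

It follows that $\dim(U_1\oplus U_2)=2n-2q\ge\dim T_z$, so $T_z=U_1\oplus U_2$. Then $U_3=U_1\cap U_2$, and comparing dimensions gives $U_1=U_2=:U$. Thus
$$T_z=U\oplus U,\qquad T_{z'}=\gamma U\oplus\gamma U .$$

**Step 6: contradiction.** Apply (12) to the polynomials $F_i\circ A\in\mathfrak p$. We find that $\lambda=|F(z')|/|F(z)|$ lies in $\mathcal O$, and that
$$DF(\bar z')\,A\bar\nu(z)=\bar\lambda\,DF(\bar z')\,\bar\nu(z').$$
So the orthogonal projection of $A\bar\nu(z)$ to $T_{z'}^\perp=((\gamma U)^\perp)^2$ is $\bar\lambda\bar\nu(z')$. Both this vector and $\bar\nu(z)\in(U^\perp)^2$ lie in $\mathcal C$, because $|\nu_1|\le|\nu_2|$ on $E$. The Claim with $V=U$ gives $\bar\nu(z)=0$, contradicting Step 3. This proves Theorem C. ∎

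## 6. Proof of Theorem B

All constants in this section depend only on $\mathcal H$. Take $K$ from (F1) with $\eta=1/2$, and put $K'=\{gY:\|g\|\le2,\ Y\in K\}$. Cover $K'$ by finitely many compact subsets of period charts. Let $\delta_0\le1$ work in Theorem C for all of them, with $D=2$.

Let $\mathcal A\subset\mathcal S$ be a Borel set lying over $K$. Surfaces in $K'$ have boundedly many saddle connections of length at most $2$. So (2) gives
$$\mu(\mathcal A)\le C\,m\{r_\theta a_\varepsilon Y:\ (Y,v)\in\mathcal A,\ 1\le\varepsilon\le2,\ \theta\in\mathbb R\}. \tag{13}$$
With Lemma 1 for $\chi=1_K$, this shows that $\phi(\varepsilon):=\int\omega_\varepsilon\,d\mu\le C$.

For $\varepsilon\le1\le R$, let $\mathcal D(\varepsilon,R)$ be the set where $\omega_\varepsilon>0$ and $a_\varepsilon Y$ has a non-horizontal saddle connection of length at most $R\varepsilon$. By Lemma 1, (5) and (13),
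$$\mu(\mathcal D(\varepsilon,R))\le C\,m\{X\in K':\ \exists\,v,w\text{ with }|v|\le2,\ |w|\le6R,\ 0<|v\wedge w|\le R\varepsilon^2\}.$$

In each of our charts, a saddle connection $w$ has integer homology coordinates of size $O(|w|)$, because the basis cohomology classes have bounded norm $\|\cdot\|_X$. So $v\wedge w$ is one of $O(R^n)$ integer quadratic forms with coefficients $O(R)$. Theorem C yields
$$\mu(\mathcal D(\varepsilon,R))\le CR^{n+2}\varepsilon^{2\delta_0}. \tag{14}$$

On a surface in $\mathcal H_{(2)}(\rho)$, each shortest saddle connection is non-parallel to some saddle connection of length at most $\rho$. Splitting (3) at $\varepsilon=\rho/R$ gives
$$m(\mathcal H_{(2)}(\rho))\le2\pi\int_0^{\rho/R}\!\varepsilon\,\phi(\varepsilon)\,d\varepsilon+2\pi\int_{\rho/R}^\rho\!\varepsilon\,\mu(\mathcal D(\varepsilon,R))\,d\varepsilon\le C\rho^2\bigl(R^{-2}+R^{n+2}\rho^{2\delta_0}\bigr).$$
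Taking $R=\rho^{-2\delta_0/(n+4)}$ proves the first estimate, with $\delta=4\delta_0/(n+4)$.

For the second estimate, let $\varepsilon\le\varepsilon'\le2\varepsilon$. On $a_\varepsilon Y$, the ratio $|w|/|v|$ equals $\sqrt{x(w)^2+y(w)^2/\varepsilon^4}$. Passing from $\varepsilon$ to $\varepsilon'$ leaves it unchanged if $w$ is horizontal, and otherwise decreases it by a factor of at most $4$. Hence $\omega_\varepsilon=\omega_{\varepsilon'}$ outside $\mathcal D(\varepsilon,4)$.

By (14), $|\phi(\varepsilon)-\phi(\varepsilon')|\le C\varepsilon^{2\delta_0}$. Summing over dyadic scales shows that $\phi(0^+)$ exists and that $\phi(\varepsilon)=\phi(0^+)+O(\varepsilon^{2\delta_0})$. Now (3) gives
$$m\{\operatorname{sys}\le\rho\}=\pi\phi(0^+)\rho^2+O(\rho^{2+2\delta_0}).$$
Since $\delta\le2\delta_0$, Theorem B follows. ∎

## 7. Proof of Theorem D

For an integer $N\ge5$, put $\Delta=N^2+4$ and $\lambda=(\sqrt\Delta-N)/2<1/N$. Let $X_N\in\mathcal H(2)$ be the L-shaped surface obtained by gluing opposite sides of $[0,1]^2\cup([0,\lambda]\times[1,1+\lambda])$.

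This is McMullen's prototype $(0,1,1,-N)$, and it generates a component of the Weierstrass curve $W_\Delta$ [Mc]. The discriminant $\Delta$ is not a square. By Bainbridge [B], $\chi(W_\Delta)$ is $-\frac92$ times the Euler characteristic of the Hilbert modular surface of discriminant $\Delta$. The latter is $O(\Delta^{3/2})$ by Siegel's formula (see [B]). So the Veech group of $X_N$ has covolume $O(N^3)$.

Let $X_N'$ be a connected unramified cover of $X_N$ of degree $\mathsf g-1$. It has genus $\mathsf g$ and lies in $\mathcal H(2,\dots,2)$. The number of such covers is bounded in terms of $\mathsf g$. Hence the Veech group $\Gamma_N$ of $X'_N$ contains a subgroup of bounded index in the Veech group of $X_N$, and also has covolume $O(N^3)$. Let $m_N$ be the invariant measure on the orbit of $X_N'$, rescaled to unit area.

The surfaces $X_N$ and $X'_N$ have the same holonomy vectors. A saddle connection of $X_N$ of length at most $4\lambda<1-\lambda$ lies in the closure of the small horizontal cylinder, so its holonomy is in $\lambda\mathbb Z^2$. Both $(\lambda,0)$ and $(0,\lambda)$ occur. Thus every element of $\Gamma_N$ of norm at most $4$ has integer entries, and there are boundedly many such elements.

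It follows that the map $\{\|g\|\le2\}\to G/\Gamma_N$ has bounded multiplicity. Its image lies in $\mathcal H_{(2)}(2/N)$. Therefore
$$m_N(\mathcal H_{(2)}(2/N))\ge cN^{-3}.$$
Taking $N=\lceil2/\rho\rceil$ proves the first assertion. For the second, normalise $\sum_{j\ge3}j^{-2}m_{2^j}$ to a probability measure and use the term with $j=\lceil\log_2(2/\rho)\rceil$. ∎
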